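\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Hyp}{\Lambda^{uHyp}}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Generic irregularity of fiber dimensions]
{Generic irregularity of fiber dimensions in arbitrary families of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

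\begin{abstract}
Mayer, Skorulski and Urba\'nski found a quadratic family for which the Hausdorff
and packing dimensions of the non-autonomous Julia sets are non-differentiable
and generically different. We determine all holomorphic families of rational maps
that behave in this way. Unless the family is constant or conjugate to a family of
monomials, both phenomena occur on an open dense set of uniformly hyperbolic
parameters. At every uniformly hyperbolic parameter, each dimension has either
derivative zero or a conical singularity along a complex line. The main step is
to show that small independent noise strictly increases both dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda_0$ be a domain in $\C^m$, $m\ge1$, and let
$\cF=\{f_\tau\,;\ \tau\in\Lambda_0\}$ be a holomorphic family of rational maps of
degree $d\ge2$. A sequence $\la=(\la_1,\la_2,\dots)$ in $\Lambda_0$ generates the
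\emph{non-autonomous} system
$$f_\la^n=f_{\la_n}\circ\dots\circ f_{\la_1},\qquad n\ge1,$$
whose Julia set $\J_\la$ consists of the points near which $(f^n_\la)_n$ fails to
be normal. The sequences that stay in a compact part of $\Lambda_0$ form an open
subset $\Lambda$ of $l^\infty=l^\infty(\C^m)$, with norm $\|v\|=\sup_k|v_k|$.
Write $\sigma$ for the shift. A parameter $\la\in\Lambda$ is \emph{uniformly
hyperbolic} if, for some $c>0$ and $\gamma>1$, the spherical derivative of
$f^n_{\sigma^j(\la)}$ is at least $c\gamma^n$ on $\J_{\sigma^j(\la)}$ for all
$j,n$. These parameters form an open set $\Hyp$. We study on this set the
Hausdorff and packing dimensions
$$\HD(\la)=\HD(\J_\la)\qquad\text{and}\qquad\PD(\la)=\PD(\J_\la).$$

For a single hyperbolic map the two dimensions agree. They are given by Bowen's
formula \cite{Bow79} and, by Ruelle's theorem \cite{Rue82}, they are real analytic
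in the map. Rugh \cite{Rug08} extended analyticity to random repellers. Mayer,
Skorulski and Urba\'nski \cite{MSU13} discovered that this breaks down for
non-autonomous systems. They proved that $\HD$ and $\PD$ are always locally
H\"older continuous on $\Hyp$, but that for the family
\begin{equation}\label{quad}
f_\tau(z)=\frac\tau2(z^2-1)+1
\end{equation}
with $|\tau|>40$ they are nowhere differentiable, and differ on an open dense set
\cite[Theorems 1.3--1.5]{MSU13}.

Their argument uses a special feature of \eqref{quad}: on the Julia set,
$|f'_\tau|$ is nearly equal to $|\tau|$, so that one can increase or decrease all
expansion rates at once. Nothing of the kind is available in a general family.
Nevertheless we will see that irregularity is the rule. Call $\cF$
\emph{exceptional} if $f_\tau$ does not depend on $\tau$, or if one M\"obius
transformation conjugates all the $f_\tau$ to monomials $a(\tau)z^{\pm d}$. Here is
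our main result.

\begin{thm}\label{main}
If $\cF$ is not exceptional, then there is an open and dense set
$\Omega\subset\Hyp$ such that, for every $\la\in\Omega$,
\begin{enumerate}
\item neither $\HD$ nor $\PD$ is differentiable at $\la$, even in the sense of
Gateaux, and
\item $\HD(\la)<\PD(\la)$.
\end{enumerate}
If $\cF$ is exceptional, then $\HD$ and $\PD$ are equal and constant on $\Hyp$.
\end{thm}

There is no assumption on the degree, on the topology of the Julia sets or on the
strength of the expansion. The theorem applies to $z^d+\tau$, and even to
$(z-\tau)^2+\tau$, although all members of the latter family are conjugate. In
neither (1) nor (2) can $\Omega$ be replaced by $\Hyp$ in general
(Example~\ref{circle}).

We can also describe the singularities. Define the \emph{slope}
$$\kappa_H(\la)=\limsup_{v\to0}\frac{|\HD(\la+v)-\HD(\la)|}{\|v\|},$$
and define $\kappa_P(\la)$ in the same way from $\PD$. Slope zero means Fr\'echet
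differentiability with derivative zero. It turns out that the dimensions cannot be
differentiable in any other way.

\begin{thm}\label{cone}
For every family $\cF$, the functions $\HD$ and $\PD$ are locally Lipschitz on
$\Hyp$ and have one-sided derivatives at every point in every direction. For every
$\la\in\Hyp$ there is a unit vector $v\in l^\infty$ such that, as $x\to0$ in $\C$,
\begin{equation}\label{cones}
\begin{aligned}
\HD(\la+xv)&=\HD(\la)-\kappa_H(\la)|x|+o(|x|),\\
\PD(\la+xv)&=\PD(\la)+\kappa_P(\la)|x|+o(|x|).
\end{aligned}
\end{equation}
If one of the two functions has positive slope at $\la$, then the directions in
which it has a two-sided derivative at $\la$ form a proper closed real subspace
of $l^\infty$.
\end{thm}

The Lipschitz property is included for completeness; it can also be read off from
Astala's distortion theorem \cite{Ast94}. Fuhrer, Ransford and Younsi \cite{FRY23}
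proved that packing dimension is subharmonic along holomorphic motions, and asked
whether Hausdorff dimension is. Ransford and Younsi \cite{RY26} recently gave a
counterexample, a motion of a Cantor set along which Hausdorff dimension has a
strict maximum. By Theorems \ref{main} and \ref{cone}, such a strict local maximum
occurs at a generic uniformly hyperbolic Julia set of every non-exceptional family.
Taking $z^2+\tau$ with $\tau$ small, one gets examples with quasicircles.

In view of Theorem \ref{cone}, the difficulty in Theorem \ref{main} is to find
parameters with positive slopes. We obtain them by adding noise.

\begin{thm}\label{noise}
Suppose that $\cF$ is not exceptional and let $\eta\in\Hyp$. Let
$\xi=(\xi_1,\xi_2,\dots)$ have independent coordinates, uniformly distributed in
the unit ball of $\C^m$. There is $r>0$ such that, almost surely,
\begin{enumerate}
\item $x\mapsto\HD(\eta+x\xi)$ and $x\mapsto\PD(\eta+x\xi)$ are strictly increasing
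on $[0,r]$, and
\item for every $x\in(0,r]$, both $\kappa_H$ and $\kappa_P$ are positive on a
neighborhood of $\eta+x\xi$.
\end{enumerate}
\end{thm}

When $\eta$ is a constant sequence, (1) says that the almost sure dimension
studied by Rugh increases strictly with the size of the noise, as long as the noise
is small. For $z^2+\tau$ this gives a partial answer to a question of Watanabe
\cite[Question 5.7]{Wat22}.

That the dimensions do not decrease reflects the subharmonicity of pressure, an
idea that goes back to Ransford \cite{Ran93}. Strict increase requires a lower bound
for a variance. In deterministic dynamics such variances define the pressure metrics,
whose non-degeneracy is studied through the multipliers of periodic orbits
\cite{McM08,HN20,BH26}. Here there are no periodic orbits. Instead we vary a single
coordinate $\la_k$. If the variance degenerates, a rescaling produces a
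transcendental meromorphic function that pulls back a rational vector field to an
affine one, and Picard's theorem then leads to the exceptional families.

Finally, for the family \eqref{quad} we keep non-differentiability at \emph{every}
point while lowering the constant $40$.

\begin{thm}\label{six}
For the family \eqref{quad} with $\Lambda_0=\{|\tau|>6\}$ we have $\Lambda=\Hyp$,
and both slopes are positive everywhere. In particular, $\HD$ and $\PD$ are nowhere
Gateaux differentiable.
\end{thm}

The statement is false for constants below $2+2\sqrt2\approx4.83$
(Remark~\ref{threshold}). We do not know the optimal constant.

\section{Hyperbolic systems and their potentials}\label{sec2}

\subsection{Known results}
We use the following facts from \cite{MSU13}; the numbers refer to the arXiv
version. Openness and (1) come from Proposition 4.5 and Corollary 4.6 of that paper,
(2) is Corollary 4.10, (3) is Lemma 4.8, and (4) is Proposition 5.8 together with
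Theorem 5.9.

\begin{prop}\label{known}
Every $\eta\in\Hyp$ is the center of a ball $V_0\subset\Hyp$ with the following
properties.
\begin{enumerate}
\item There are spherical disks $D_j$, $j\ge0$, all of the same radius, such that
$D_j\cap\J_{\sigma^j(\la)}=\emptyset$ for all $\la\in V_0$.
\item There are bijections
$h_j(\la,\cdot):\J_{\sigma^j(\eta)}\to\J_{\sigma^j(\la)}$, holomorphic in
$\la\in V_0$, such that $h_j(\eta,z)=z$ and
$h_{j+1}(\la,f_{\eta_{j+1}}(z))=f_{\la_{j+1}}(h_j(\la,z))$.
\item For every $\rho>0$ there is $N$ such that, for all $j$, the image under
$f^N_{\sigma^j(\eta)}$ of any disk of radius $\rho$ centered on
$\J_{\sigma^j(\eta)}$ contains $\J_{\sigma^{j+N}(\eta)}$.
\item For $\la\in V_0$ and any points $w_n\in\J_{\sigma^n(\la)}$, the lower and
upper limits of
$$\frac1n\log\sum_{f^n_\la(z)=w_n}|(f^n_\la)'(z)|^{-t}$$
(spherical derivatives) are strictly decreasing in $t\ge0$. They vanish at
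$\HD(\la)$ and at $\PD(\la)$ respectively.
\end{enumerate}
\end{prop}

\subsection{Normalization}
From now on $\eta\in\Hyp$ is fixed. We write $V_0=B(\eta,3r)$ and $V=B(\eta,2r)$,
where $r$ is so small that the coordinates of all $\la\in V_0$ lie in one compact
subset of $\Lambda_0$. Constants $C,c>0$ may change from line to line. They never
depend on $\la$ or on the time indices.

Let $R_j$ be a rotation of the sphere that sends the center of $D_j$ to $\infty$,
and set
$$g_{j,\tau}=R_j\circ f_\tau\circ R_{j-1}^{-1},\qquad
F^{j,k}_\la=g_{k,\la_k}\circ\dots\circ g_{j+1,\la_{j+1}},\qquad
X_j(\la)=R_j(\J_{\sigma^j(\la)}).$$
We abbreviate $X_j=X_j(\eta)$ and regard $h_j(\la,\cdot)$ as a map from $X_j$ to
$X_j(\la)$. These sets are completely invariant and lie in one bounded subset of
$\C$. We can therefore use Euclidean distances, derivatives and disks $\D(z,\rho)$.
By the Schwarz lemma,
\begin{equation}\label{speed}
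|h_j(\la,z)-z|\le C\|\la-\eta\|.
\end{equation}

Choose $N$ with $|(F_\eta^{j,j+N})'|\ge4$ on $X_j$ for all $j$. The maps
$F_\la^{j,j+N}$ range in a compact family. By \eqref{speed}, after decreasing $r$,
we have $|(F_\la^{j,j+N})'|\ge2$ on a neighborhood of $X_j(\la)$ of fixed size.
Composing local inverses, we get $\delta>0$, $C_0\ge1$ and $\theta\in(0,1)$ such
that, for $\la\in V_0$ and $w\in X_k(\la)$, every inverse branch $\psi$ of
$F^{j,k}_\la$ is defined on $\D(w,\delta)$ and satisfies there
\begin{equation}\label{contr}
|\psi'|\le C_0\theta^{k-j}.
\end{equation}
Fix also $A>1/\theta$ such that, on $X_j(\la)$, the map $g_{j+1,\la_{j+1}}$ is
$A$-Lipschitz and its derivative has modulus in $[A^{-1},A]$.

By Koebe's theorem, $g_{j+1,\la_{j+1}}$ is injective on the disks of radius
$\delta/(4A)$ centered on $X_j(\la)$. Put $\delta_1=\delta/(4AC_0)$. Looking at two
preimages of one point we see that $\operatorname{diam}X_j(\la)\ge\delta_1$.
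Moreover, for $y\in X_j(\la)$ and $y'\in\C$,
\begin{equation}\label{expansive}
\max_{0\le i\le p}|F_\la^{j,j+i}(y)-F_\la^{j,j+i}(y')|<\delta_1
\quad\Longrightarrow\quad|y-y'|\le C\theta^p .
\end{equation}
Indeed, by this injectivity, \eqref{contr} and descending induction on $i$, the two
orbits are obtained from their endpoints by the same inverse branches. We decrease
$r$ a last time so that $|h_j(\la,z)-z|<\delta_1/3$ on $V_0$.

\subsection{Potentials}
For $\la\in V_0$ and $z\in X_j$ let
$$\ph_j(\la,z)=\log|g'_{j+1,\la_{j+1}}(h_j(\la,z))|.$$
These functions are pluriharmonic in $\la$ and bounded by $\log A$. We write $D$ for
the real differential in $\la$, and $\nabla_k$, $\Delta_k$ for the gradient and the
Laplacian in the variable $\la_k\in\C^m$. Let $\alpha=\log(1/\theta)/\log A$, and let
$[\,\cdot\,]$ denote the $\alpha$-H\"older seminorm of a function on $X_j$.

\begin{lem}\label{potentials}
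The functions $h_j$ and $\ph_j$ do not depend on $\la_1,\dots,\la_j$. Furthermore:
\begin{enumerate}
\item $[h_j(\la,\cdot)]\le C$ and $[\ph_j(\la,\cdot)]\le C$ for $\la\in V_0$.
\item If $\la,\la'\in V_0$ agree in the coordinates $j+1,\dots,j+p$, then
$|\ph_j(\la,z)-\ph_j(\la',z)|\le C\theta^p$.
\item On $V$ we have $\|D\ph_j\|\le C$, $\|D^2\ph_j\|\le C$,
$[D\ph_j(\la,\cdot)v]\le C\|v\|$, and $|\nabla_k\ph_j|\le C\theta^{k-j}$ for $k>j$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|z-z'|\le A^{-p}\delta_1/3$, then \eqref{expansive} applies to $h_j(\la,z)$ and
$h_j(\la,z')$. This gives (1) for $h_j$. In the situation of (2), it applies to
$h_j(\la,z)$ and $h_j(\la',z)$, which are thus $C\theta^p$-close. Letting
$p\to\infty$ gives the first assertion. The corresponding statements for $\ph_j$
follow because $\log|g'_{j+1,\la_{j+1}}|$ is uniformly bounded and Lipschitz on a
neighborhood of $X_j(\la)$ of fixed size. Finally, (3) follows from the Cauchy
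estimates for harmonic functions, applied on complex lines to $\ph_j(\cdot,z)$, to
$\ph_j(\cdot,z)-\ph_j(\cdot,z')$, and to $\ph_j$ as a function of $\la_k$ alone,
whose oscillation is at most $C\theta^{k-j-1}$ by (2).
\end{proof}

By Lemma \ref{potentials}(1), the mixing property in Proposition \ref{known}(3)
passes to all $\la\in V_0$. So for every $\rho>0$ there is $N(\rho)$ with
\begin{equation}\label{mixing}
F_\la^{j,j+N}\big(\D(y,\rho)\cap X_j(\la)\big)=X_{j+N}(\la)
\quad\text{for } y\in X_j(\la),\ N\ge N(\rho).
\end{equation}
Comparing diameters, and setting $\rho'=\delta_1A^{-N(\rho)}/3$, we deduce that
\begin{equation}\label{perfect}
\text{for every } y\in X_j(\la)\text{ there is }y'\in X_j(\la)\text{ with }
\rho'\le|y'-y|<\rho .
\end{equation}

\section{Pressure and dimensions in finite time}\label{sec3}

In this section we write $\HD$ and $\PD$ as the lower and upper limit of one
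sequence of functions that is bounded in $C^2(V)$.

\subsection{Pressure}
Fix points $w_n\in X_n$. For $z\in X_0$ write $z_j=F_\eta^{0,j}(z)$, and for
$\la\in V$ write $\la^{(n)}=(\la_1,\dots,\la_n,\eta_{n+1},\eta_{n+2},\dots)\in V$.
Define
$$S_n(\la,z)=\sum_{j=0}^{n-1}\ph_j(\la^{(n)},z_j),\qquad
P_n(\la,t)=\frac1n\log\sum_{z_n=w_n}e^{-tS_n(\la,z)} .$$
Then $P_n$ is a smooth function of $(\la_1,\dots,\la_n,t)$. Let
$\chi=\frac12\log(1/\theta)$. By \eqref{contr} we have $n\chi\le S_n\le n\log A$ for
all large $n$, and we only consider such $n$. Thus
\begin{equation}\label{dt}
P_n(\la,0)=\log d,\qquad-\log A\le\partial_tP_n\le-\chi .
\end{equation}
So $P_n(\la,\cdot)$ has a unique zero $s_n(\la)$, and all these zeros lie in the
interior of a compact interval $I\subset(0,\infty)$. Constants will be uniform in
$t\in I$.

By Lemma \ref{potentials}(2), $S_n(\la,z)$ differs from
$\log|(F_\la^{0,n})'(h_0(\la,z))|$ by a bounded amount. Hence $P_n(\la,t)$ differs by
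$O(1/n)$ from the expression in Proposition \ref{known}(4), and \eqref{dt} yields
\begin{equation}\label{bowen}
\HD(\la)=\liminf_{n\to\infty}s_n(\la),\qquad\PD(\la)=\limsup_{n\to\infty}s_n(\la),
\qquad\la\in V.
\end{equation}

\subsection{Gibbs measures}
Let $\mu=\mu_{n,\la,t}$ be the probability measure on the finite set
$\{z\in X_0\,;\ z_n=w_n\}$ with weights proportional to $e^{-tS_n(\la,z)}$. Estimates
like the next one are standard for sequences of expanding maps; see for instance
\cite{Haf19,CH25}. We include a proof because uniformity of the constants is
essential here.

\begin{lem}\label{gibbs}
There is $\vartheta\in(0,1)$ such that the following holds for all $n$, $\la\in V$
and $t\in I$.
\begin{enumerate}
\item For every $\rho>0$ there is $c(\rho)>0$, independent of $n,\la,t$, such that
$\mu\{|z_j-y|<\rho\}\ge c(\rho)$ whenever $y\in X_j$ and $j\le n-N(\rho)$.
\item If $j\le k\le n$ and $a,b$ are real functions on $X_j,X_k$ respectively, then
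$$|\Cov_\mu(a(z_j),b(z_k))|\le C\vartheta^{k-j}[a]\sup|b|.$$
\end{enumerate}
\end{lem}

\begin{proof}
For $k\le n$ put $e_k(z)=\exp\big(-t\sum_{i<k}\ph_i(\la^{(n)},z_i)\big)$. For
$y\in X_j$ and $w=F^{j,k}_\eta(y)$ put
$$u_k(w)=\sum_{z_k=w}e_k(z),\qquad\pi_{j,k}(y)=\frac1{u_k(w)}\sum_{z_j=y}e_k(z),$$
and let $Q_{j,k}a(w)=\sum_{F_\eta^{j,k}(y)=w}\pi_{j,k}(y)a(y)$. These averaging
operators satisfy $Q_{k,l}Q_{j,k}=Q_{j,l}$, and $Q_{j,k}a(z_k)$ is the conditional
expectation of $a(z_j)$ given $z_k$ under $\mu$.

Let $w,w'\in X_k$ with $|w-w'|<\delta$, and pair their preimages by means of the
inverse branches on $\D(w,\delta)$. By \eqref{contr} and Lemma \ref{potentials}(1),
paired values of $\log e_k$ differ by at most $C|w-w'|^\alpha$. Hence, for paired
$y,y'\in X_j$,
\begin{equation}\label{dist}
\Big|\log\frac{u_k(w)}{u_k(w')}\Big|+
\Big|\log\frac{\pi_{j,k}(y)}{\pi_{j,k}(y')}\Big|\le C|w-w'|^\alpha .
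\end{equation}
Let $N_0=N(\delta)$ and $k\ge N_0$. By \eqref{mixing}, each $w\in X_k$ has a preimage
in $X_{k-N_0}$ within $\delta$ of a maximum point of $u_{k-N_0}$. So $u_k(w)$ is
comparable to $\max u_{k-N_0}$, and $\max u_k\le C\min u_k$. For $k<N_0$ this last
bound is trivial. It follows that $\pi_{j,j+1}\ge c_1$ for some $c_1>0$, and so
$\pi_{j,k}\ge c_1^{k-j}$. Conditioning on $z_{j+N(\rho)}$ and using \eqref{mixing},
we get (1) with $c(\rho)=c_1^{N(\rho)}$.

Next, there is $B\ge1$ such that
\begin{equation}\label{LY}
[Q_{j,k}a]\le B\theta^{\alpha(k-j)}[a]+B\osc a .
\end{equation}
To see this, assume $\min a=0$, and use \eqref{contr} and \eqref{dist} for
$|w-w'|<\delta$, and $\osc Q_{j,k}a\le\osc a$ for the other pairs. Set
$\|a\|_*=\max\{\osc a,[a]/(4B)\}$. Choose $\rho$ with $4B(2\rho)^\alpha\le1/2$, then
$N\ge N(\rho)$ with $B\theta^{\alpha N}\le1/4$, and suppose $\|a\|_*\le1$. By
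\eqref{LY}, $[Q_{j,j+N}a]\le2B$. Any two points of $X_{j+N}$ have preimages in a
common disk of radius $\rho$. These preimages have weight at least $c_1^N$, and the
values of $a$ at them differ by at most $1/2$. Therefore
$\osc Q_{j,j+N}a\le1-c_1^N/2$. Thus $Q_{j,j+N}$ contracts $\|\cdot\|_*$ by a definite
factor, whence $\osc Q_{j,k}a\le C\vartheta^{k-j}[a]$. This proves (2), since the
covariance does not change when $a(z_j)$ is replaced by $Q_{j,k}a(z_k)$.
\end{proof}

\subsection{Derivatives}
Related analyticity results for transfer operators can be found in
\cite{Rug08,MUZ16}. Two derivatives are enough for our purposes.

\begin{prop}\label{C2}
The first and second differentials of $P_n$ on $V\times I$, and those of $s_n$ on
$V$, are bounded independently of $n$. Moreover,
\begin{equation}\label{influence}
|\nabla_kP_n|\le C/n,\qquad|\nabla_ks_n|\le C/n .
\end{equation}
The function $P_n$ is plurisubharmonic in $\la$ and, with
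$\la_k=(\la_{k,1},\dots,\la_{k,m})$,
\begin{equation}\label{laplace}
n\Delta_kP_n=4t^2\sum_{l=1}^m
\Var_\mu\Big(\frac{\partial S_n}{\partial\la_{k,l}}\Big),
\end{equation}
where $\Var_\mu Z=\int|Z-\int Z\,d\mu|^2d\mu$.
\end{prop}

\begin{proof}
Differentiate along a real line of unit speed in $V\times I$. With $T=-tS_n$,
\begin{equation}\label{second}
nP_n'=\int T'd\mu,\qquad nP_n''=\int T''d\mu+\Var_\mu(T').
\end{equation}
By Lemma \ref{potentials}, $|T'|$ and $|T''|$ are at most $Cn$, and
$T'=\sum_{j<n}a_j(z_j)$ with $\sup|a_j|+[a_j]\le C$. Lemma \ref{gibbs}(2) gives
$\Var_\mu(T')\le Cn$. Also $|\nabla_kS_n|\le C\sum_{j<k}\theta^{k-j}\le C$. This
proves the bounds for $P_n$. Those for $s_n$ follow by implicit differentiation and
\eqref{dt}. For the last assertion, fix $t$ and add the second identity of
\eqref{second} for two directions $v$ and $\sqrt{-1}\,v$. The terms $T''$ cancel
because $S_n$ is pluriharmonic, and only the variances remain.
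\end{proof}

\section{Slopes and conical singularities}\label{sec4}

The vector $v$ of Theorem \ref{cone} is built from blocks of rapidly growing length.
This device appears with real signs in \cite[Section 6]{MSU13} and with fourth roots
of unity in \cite{RY26}. In our case each block has to follow the gradient of one of
the functions $s_n$.

\begin{proof}[Proof of Theorem \ref{cone}]
Let $\la\in V$; since $\eta$ is arbitrary, this covers all of $\Hyp$. The Lipschitz
property is clear from \eqref{bowen} and Proposition \ref{C2}.

To treat both dimensions at once, let $(E,E_n)$ stand for $(\PD,s_n)$ or for
$(-\HD,-s_n)$. Then $E=\limsup E_n$ and, for small $v$,
\begin{equation}\label{taylor}
|E_n(\la+v)-E_n(\la)-DE_n(\la)v|\le M\|v\|^2
\end{equation}
with $M$ independent of $n$. Call a sequence $n_i\to\infty$ \emph{extremal} for $E$
if $E_{n_i}(\la)\to E(\la)$. Taking suprema over the extremal sequences, define
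$$q(v)=\sup\limsup_{i\to\infty}DE_{n_i}(\la)v,\qquad
\beta=\sup\limsup_{i\to\infty}\|Ds_{n_i}(\la)\|.$$
The functional $q$ is sublinear and $|q(v)|\le\beta\|v\|$. By \eqref{taylor},
\begin{equation}\label{lower}
E(\la+v)-E(\la)\ge q(v)-M\|v\|^2 .
\end{equation}
Conversely, given non-zero vectors $v_i\to0$, choose $n_i\ge i$ with
$$E_{n_i}(\la+v_i)\ge E(\la+v_i)-\|v_i\|^2\quad\text{and}\quad
E_{n_i}(\la)\le E(\la)+\|v_i\|^2.$$
This sequence is extremal, by the uniform Lipschitz bound, and
\begin{equation}\label{upper}
E(\la+v_i)-E(\la)\le DE_{n_i}(\la)v_i+(M+2)\|v_i\|^2 .
\end{equation}
From \eqref{lower} and \eqref{upper} we see that $q(v)$ is the one-sided derivative of
$E$ in the direction $v$, and that the slope of $E$ at $\la$ is at most $\beta$.

We now construct a unit vector $v$ such that, for both choices of $E$,
\begin{equation}\label{attained}
q(xv)=\beta|x|\qquad\text{for all }x\in\C .
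\end{equation}
By a diagonal argument, each $E$ has an extremal sequence along which
$\|Ds_n(\la)\|$ tends to the corresponding $\beta$. Pick $0=n_0<n_1<n_2<\dots$ with
$n_{i-1}/n_i\to0$, taking the terms of odd index from the sequence for $-\HD$ and those
of positive even index from the sequence for $\PD$. Write
$$Ds_n(\la)v=\re\sum_{k=1}^n\langle v_k,a_{n,k}\rangle,\qquad a_{n,k}\in\C^m .$$
Then $\|Ds_n(\la)\|=\sum_k|a_{n,k}|$, and $|a_{n,k}|\le C/n$ by \eqref{influence}. Take
numbers $\omega_i$ of modulus one such that $(\omega_{2i})$ and $(\omega_{2i+1})$ are
both dense in the circle. For $n_{i-1}<k\le n_i$ set
$v_k=\omega_ia_{n_i,k}/|a_{n_i,k}|$, or let $v_k$ be any unit vector if $a_{n_i,k}=0$.
Then
$$Ds_{n_i}(\la)(xv)=\re(x\omega_i)\,\|Ds_{n_i}(\la)\|+O(|x|\,n_{i-1}/n_i),$$
and \eqref{attained} follows.

By \eqref{lower} and \eqref{attained}, $E(\la+xv)-E(\la)\ge\beta|x|-M|x|^2$. Hence the
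slope of $E$ equals $\beta$, and \eqref{cones} holds. Finally, $E$ has a two-sided
derivative in a direction $u$ exactly when $q(u)+q(-u)=0$. This expression is a
continuous real seminorm in $u$, and it equals $2\beta$ at $v$. If $\beta>0$, its
kernel is a proper closed subspace.
\end{proof}

The identification of the slopes with the numbers $\beta$ shows in particular that
\begin{equation}\label{slopes}
\min\{\kappa_H(\la),\kappa_P(\la)\}\ge\liminf_{n\to\infty}\|Ds_n(\la)\|,
\qquad\la\in V.
\end{equation}
It also shows that $\kappa_H(\la)=\kappa_P(\la)$ whenever $\HD(\la)=\PD(\la)$, because
then all sequences are extremal.

\begin{exam}\label{circle}
Let $f_\tau(z)=z^2+\tau$ and $\eta=0$. For $\la$ near $0$ the set $\J_\la$ is a Jordan
curve, so $\HD(\la)\ge1=\HD(0)=\PD(0)$. By \eqref{cones} we get $\kappa_H(0)=0$, and
hence $\kappa_P(0)=0$. Thus the two dimensions are equal and Fr\'echet differentiable
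at $0$, although the family is not exceptional.
\end{exam}

\section{Rigidity and strict subharmonicity}\label{sec5}

In this section we bound the Laplacians \eqref{laplace} from below. This is where the
exceptional families come in.

\subsection{Exceptional families}
Let $G$ be the set of $(\tau_1,\tau_2,\tau_3)\in\Lambda_0^3$ such that
$f_{\tau_2}\circ f_{\tau_1}$ has at least three distinct critical points, and such that
some partial derivative of $f_\tau(z)$ in $\tau$ at $\tau=\tau_3$ does not vanish
identically in $z$.

\begin{lem}\label{dense}
If $\cF$ is not exceptional, then $G$ is open and dense in $\Lambda_0^3$.
\end{lem}

\begin{proof}
Both conditions are open. The condition on $\tau_3$ is dense by the identity theorem,
since the family is not constant. Suppose that the first condition fails on a product
$B_1\times B_2$ of balls. There $f_{\tau_2}\circ f_{\tau_1}$ has exactly two critical
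points, both of local degree $d^2$. So each factor has exactly two critical points,
both of local degree $d$, and the critical values of $f_{\tau_1}$ are the critical
points of $f_{\tau_2}$. This pair of points then depends neither on $\tau_1$ nor on
$\tau_2$. After one conjugation it is $\{0,\infty\}$.

For $\tau\in B_2$ we have $f_\tau(\omega z)=f_\tau(z)$ whenever $\omega^d=1$. By the
identity theorem this holds for all $\tau\in\Lambda_0$, so that $f_\tau(z)=M_\tau(z^d)$
with $M_\tau$ a M\"obius map. For $\tau\in B_1$ the critical values $f_\tau(0)$ and
$f_\tau(\infty)$ belong to $\{0,\infty\}$. They are thus constant on $B_1$, hence on
$\Lambda_0$. So $f_\tau(z)=a(\tau)z^{\pm d}$ and $\cF$ is exceptional.
\end{proof}

For a vector field $Y(z)\,\partial/\partial z$ and a non-constant meromorphic function
$\Psi$, let $\Psi^*Y=(Y\circ\Psi)/\Psi'$ denote the pullback.

\begin{lem}\label{picard}
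Let $\Psi=g\circ\Theta$, where $g$ is a rational map with at least three distinct
critical points and $\Theta$ is a transcendental meromorphic function on $\C$. If
$Y\not\equiv0$ is a rational vector field, then $\Psi^*Y$ is not an affine function.
\end{lem}

\begin{proof}
By Picard's theorem, $\Theta$ takes some critical point of $g$ as a value infinitely
often. So $\Psi$ has infinitely many critical points. Let $\zeta$ be one of them, of
local degree $e\ge2$, and let $\nu\in\mathbb Z$ be the order of the vector field $Y$ at
$\Psi(\zeta)$, computed in a local chart. The order of $\Psi^*Y$ at $\zeta$ is
$e(\nu-1)+1\ne0$. Thus $\Psi^*Y\not\equiv0$ has infinitely many zeros or poles.
\end{proof}

\subsection{Variation of one coordinate}
The rescaling in the next proof is of the type introduced by Zalcman \cite{Zal75}. For
its use in rigidity problems for a single rational map, see \cite{May02}.

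\begin{prop}\label{strict}
For every compact set $K\subset G$ there are $L\ge3$ and $c>0$ such that
$$n\Delta_kP_n(\la,t)\ge c$$
whenever $\la\in V$, $t\in I$, $L\le k\le n-L$ and $(\la_{k-2},\la_{k-1},\la_k)\in K$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of data $(n,k,\la,t)$ with
$(\la_{k-2},\la_{k-1},\la_k)\in K$ along which
$$k\to\infty,\qquad n-k\to\infty,\qquad n\Delta_kP_n(\la,t)\to0 .$$
We suppress the index of this sequence. All limits are taken along it, and we pass to
subsequences freely. We may assume that $\la=\la^{(n)}$, and that $\la_{k-p}$ and
$R_{k-p}$ converge for every fixed $p\ge0$. Then $g_{k-p,\la_{k-p}}$ converges uniformly
on the sphere to a rational map $\hat g_p$ of degree $d$. Since $K\subset G$ is compact,
$\hat g_1\circ\hat g_2$ has at least three distinct critical points. Moreover there is
$l$ such that the $l$-th partial derivative of $f_\tau$ at $\tau=\lim\la_k$ is not
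identically zero. A dot will denote $\partial/\partial\la_{k,l}$. By \eqref{laplace},
$\Var_\mu(\dot S_n)\to0$.

\smallskip
\emph{Step 1: the oscillation of $\dot S_n$ on $X_0$ tends to $0$.}
We have $\dot S_n(z)=\sum_{j<k}\dot\ph_j(\la,z_j)$. Let $\ep>0$. By Lemma
\ref{potentials}(3) there is $p$ such that the terms with $j<k-p$ contribute at most
$\ep$. The sum of the other terms is a H\"older function of $z_{k-p}$, with a constant
depending only on $p$. Hence there is $\rho>0$, depending only on $\ep$, such that
$$|z_{k-p}-z'_{k-p}|<\rho\quad\Longrightarrow\quad
|\dot S_n(z)-\dot S_n(z')|\le3\ep .$$
Eventually $n-k\ge N(\rho)$ and $\Var_\mu(\dot S_n)<\ep^2c(\rho)$. For any $z\in X_0$,
the points $z'$ as above have measure at least $c(\rho)$, by Lemma \ref{gibbs}(1). By
Chebyshev's inequality, one of them satisfies
$|\dot S_n(z')-\int\dot S_n\,d\mu|\le\ep$. So $\osc\dot S_n\le8\ep$.

\smallskip
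\emph{Step 2: a formula for $\dot S_n$.}
Let $F=F_\la^{0,k}$ and consider the rational vector fields
$$Y=\frac{\dot g_{k,\la_k}}{g'_{k,\la_k}},\qquad
W=\frac{\dot F}{F'}=(F_\la^{0,k-1})^*Y .$$
Let $y=h_0(\la,z)$. The point $F(y)=h_k(\la,z_k)$ does not depend on $\la_k$, so
$\dot y=-W(y)$. Since $\sum_{j<k}\ph_j(\la,z_j)=\log|F'(y)|$, we obtain
$$2\dot S_n(z)=\frac{\dot F'(y)+F''(y)\dot y}{F'(y)}=W'(y).$$
The functions $\dot S_n$ are uniformly bounded. By Step 1 we may thus assume that, for
some $a\in\C$,
\begin{equation}\label{const}
\sup_{X_0(\la)}|W'-a|\to0 .
\end{equation}

\smallskip
\emph{Step 3: rescaling.}
Choose $y\in X_0(\la)$, and put $y_j=F_\la^{0,j}(y)$, $b=1/(F_\la^{0,k-1})'(y)$ and
$$\Psi_p(\zeta)=F_\la^{0,k-p}(y+b\zeta),\qquad1\le p\le k .$$
Apply Koebe's $1/4$-theorem to the inverse branch of $F_\la^{0,k-p}$ on
$\D(y_{k-p},\delta)$ that sends $y_{k-p}$ to $y$. It shows that $\Psi_p$ maps the disk
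about $0$ of radius
$$\frac\delta4\,|(F_\la^{k-p,k-1})'(y_{k-p})|\ge\frac{\delta}{4C_0}\,\theta^{1-p}$$
into $\D(y_{k-p},\delta)$, and is therefore uniformly bounded there. These radii tend to
$\infty$ with $p$, and $\Psi_p=g_{k-p,\la_{k-p}}\circ\Psi_{p+1}$. By Montel's theorem and
a diagonal argument, we may assume that each $\Psi_p$ converges locally uniformly on
$\C$, in the spherical metric, to a meromorphic function $\hat\Psi_p$. We have
$$\hat\Psi_p=\hat g_p\circ\hat\Psi_{p+1},\qquad\hat\Psi_1(0)\in\C,\qquad
\hat\Psi_1'(0)=1 .$$
In particular no $\hat\Psi_p$ is constant. If $\hat\Psi_3$ were rational, then every
$\hat\Psi_p$ with $p\ge3$ would have finite fibers and so be rational. This would give
$\deg\hat\Psi_3\ge d^{\,p-3}$ for all $p$. Hence
$$\hat\Psi_1=(\hat g_1\circ\hat g_2)\circ\hat\Psi_3\quad
\text{with $\hat\Psi_3$ transcendental.}$$

\smallskip
\emph{Step 4: the limiting vector field is affine.}
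At the point $\hat\Psi_1(0)=\lim y_{k-1}$, the map $\hat g_0$ is finite and its
derivative has modulus at least $1/A$. So near this point $Y$ converges uniformly to a
rational vector field $\hat Y$, and $\hat Y\not\equiv0$ by the choice of $l$. On a small
disk about $0$, the holomorphic functions
$$U(\zeta)=\Psi_1^*Y(\zeta)=b^{-1}W(y+b\zeta)$$
therefore converge uniformly to $\hat U=\hat\Psi_1^*\hat Y$.

Let $\rho>0$ be small. By \eqref{perfect} there is $y'\in X_{k-1}(\la)$ with
$\rho'\le|y'-y_{k-1}|<\rho$. The inverse branch of $\Psi_1$ on $\D(y_{k-1},\delta)$ that
sends $y_{k-1}$ to $0$ is univalent and has derivative $1$ at the center. By Koebe's
theorem it maps $y'$ to a point $\zeta$ with $\rho'/4\le|\zeta|\le4\rho$. Complete
invariance gives $y+b\zeta\in X_0(\la)$, so $U'(\zeta)=W'(y+b\zeta)\to a$ by
\eqref{const}. Consequently $\hat U'$ takes the value $a$ somewhere in
$\{0<|\zeta|\le4\rho\}$. As $\rho$ is arbitrarily small, $\hat U'\equiv a$. So $\hat U$
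is affine, which contradicts Lemma \ref{picard}.
\end{proof}

\section{Irregularity of dimensions}\label{sec6}

\subsection{Random perturbations}
Assume that $\cF$ is not exceptional, and let $\xi$ be as in Theorem \ref{noise}. For
$x\in\C$ with $|x|<2r$ and for $t\in I$ put
$$\Phi_n(x,t)=\E\,P_n(\eta+x\xi,t).$$

\begin{lem}\label{gain}
For every $x_0\in(0,r]$ there is $c>0$ such that, for all large $n$,
$$\partial_x\Phi_n(x,t)\ge c\qquad\text{for all }x\in[x_0,r]\text{ and }t\in I,$$
the derivative being taken along the real axis.
\end{lem}

\begin{proof}
Here the constants may depend on $x_0$. We first show that, for large $n$,
\begin{equation}\label{jump}
\Phi_n(x_0,t)-\Phi_n(0,t)\ge c_0>0 .
\end{equation}
The triples $(\eta_{k-2},\eta_{k-1},\eta_k)$ stay in a compact set. By Lemma
\ref{dense} there is a finite subset of $G$ that comes within $x_0/4$ of each of them,
in the maximum norm. Let $K$ be its closed $\ep$-neighborhood, where $\ep<x_0/4$ is so
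small that $K\subset G$. For each $k\ge3$ the set $K$ then contains a product of balls
of radius $\ep$,
$$B_1\times B_2\times B_3\subset
B(\eta_{k-2},x_0/2)\times B(\eta_{k-1},x_0/2)\times B(\eta_k,x_0/2).$$
Let $L$ be given by Proposition \ref{strict} for $K$.

We switch on the noise one coordinate at a time. Put $\la=\eta+x_0\xi$, so that
$\la^{(0)}=\eta$ and
\begin{equation}\label{telescope}
\Phi_n(x_0,t)-\Phi_n(0,t)=\sum_{k=1}^n
\E\big[P_n(\la^{(k)},t)-P_n(\la^{(k-1)},t)\big].
\end{equation}
Fix $\xi_1,\dots,\xi_{k-1}$ and consider the subharmonic function
$$u(\tau)=P_n\big((\la_1,\dots,\la_{k-1},\tau,\eta_{k+1},\dots),t\big).$$
The conditional expectation of the $k$-th difference in \eqref{telescope} is the mean of
$u$ over $B(\eta_k,x_0)$ minus $u(\eta_k)$. By Green's formula, the derivative in $\rho$
of the mean of $u$ over $\partial B(\eta_k,\rho)$ is $\int_{B(\eta_k,\rho)}\Delta u$
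divided by the area of this sphere. So the conditional expectation is at least
$$c\int_{B(\eta_k,x_0/2)}\Delta u\ \ge\ 0 .$$
Now let $L\le k\le n-L$. With probability $(\ep/x_0)^{4m}$ we have
$(\la_{k-2},\la_{k-1})\in B_1\times B_2$, and then $\Delta u\ge c/n$ on $B_3$ by
Proposition \ref{strict}. Thus at least $n-2L$ terms of \eqref{telescope} are bounded
below by $c/n$, and the others are non-negative. This proves \eqref{jump}.

The function $x\mapsto\Phi_n(x,t)$ is smooth and subharmonic. It depends only on $|x|$,
because the law of $\xi$ is invariant under multiplication by numbers of modulus one.
Hence $x\,\partial_x\Phi_n$ is non-negative and non-decreasing on $(0,r]$. Since the
$\Phi_n$ are uniformly Lipschitz, there is $x_1\in(0,x_0)$, independent of $n$ and $t$,
with $\Phi_n(x_1,t)-\Phi_n(0,t)\le c_0/2$. For $x\in[x_0,r]$ we conclude that
$$\frac{c_0}2\le\Phi_n(x_0,t)-\Phi_n(x_1,t)
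\le x\,\partial_x\Phi_n(x,t)\,\log\frac{x_0}{x_1}.\qedhere$$
\end{proof}

To pass from averages to individual sequences we use McDiarmid's inequality
\cite{McD89}: if $Z$ is a function of $n$ independent random variables, and changing any
one of them changes $Z$ by at most $b$, then
$$\mathbb P(|Z-\E Z|\ge\ep)\le2\exp\big(-2\ep^2/(nb^2)\big).$$

\begin{proof}[Proof of Theorem \ref{noise}]
Let $Z_n(x,t)=P_n(\eta+x\xi,t)-\Phi_n(x,t)$ on $[0,r]\times I$. By \eqref{influence},
McDiarmid's inequality applies with $b=C/n$. By the Borel--Cantelli lemma, almost surely
$Z_n\to0$ on a countable dense set of pairs $(x,t)$. Fix such a $\xi$. By Proposition
\ref{C2} the functions $Z_n$ are bounded in $C^2([0,r]\times I)$. The Arzel\`a--Ascoli
theorem then shows that $Z_n\to0$ in $C^1$.

Let $x_0\in(0,r]$. By Lemma \ref{gain}, for large $n$ the derivative of
$P_n(\eta+x\xi,t)$ in $x$ is bounded below by a positive constant on $[x_0,r]\times I$.
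Implicit differentiation and \eqref{dt} give $c>0$ such that, for large $n$,
$$\frac{d}{dx}\,s_n(\eta+x\xi)\ge c\qquad\text{on }[x_0,r].$$
By \eqref{bowen}, both dimensions increase by at least $c(x'-x)$ between any two points
$x<x'$ of $[x_0,r]$. Since $x_0$ is arbitrary and the dimensions are continuous, (1)
follows.

As $\|\xi\|\le1$, we also have $\liminf_n\|Ds_n(\eta+x\xi)\|\ge c$ for $x\in[x_0,r]$.
The function $\liminf_n\|Ds_n(\cdot)\|$ is Lipschitz on $V$ by Proposition \ref{C2}, so
it is positive near $\eta+x\xi$. Now (2) follows from \eqref{slopes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\cF$ is not exceptional. Let $\Omega_1$ be the interior of the set where
both slopes are positive. It is dense in $\Hyp$ by Theorem \ref{noise}(2). By
\eqref{cones}, neither dimension is Gateaux differentiable at any point of $\Omega_1$.
The set
$$\Omega=\{\la\in\Omega_1\,;\ \HD(\la)<\PD(\la)\}$$
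is open by continuity. If $\la\in\Omega_1$, then \eqref{cones} and $\HD\le\PD$ show that
$\la+xv\in\Omega$ for all small $x\ne0$. So $\Omega$ is dense.

If the family is constant and $\Hyp\neq\emptyset$, then every $\J_\la$ is the Julia set
of one and the same hyperbolic rational map, and its two dimensions agree. If
$f_\tau(z)=a(\tau)z^e$ with $e=\pm d$, then
$$\log|f_\la^n(z)|=e^n\Big(\log|z|+\sum_{k=1}^ne^{-k}\log|a(\la_k)|\Big).$$
For $\la\in\Lambda$ the series converges. So $\J_\la$ is a round circle and both
dimensions equal $1$.
\end{proof}

\subsection{The quadratic family}
For the family \eqref{quad}, the right-hand side of \eqref{slopes} can be estimated
directly.

\begin{proof}[Proof of Theorem \ref{six}]
For $|\tau|>6$ and $|z-1|>2$ we have $|f_\tau(z)-1|\ge3|z-1|\,(|z-1|-2)$. So points
with $|z-1|>7/3$ escape to $\infty$, and all Julia sets lie in $\{|z-1|\le7/3\}$. By
invariance, their points satisfy
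$$|z^2-1|\le\frac79,\qquad\frac{\sqrt2}3\le|z|\le\frac43 .$$
In particular $|f'_\tau(z)|=|\tau z|\ge2\sqrt2$ there. Hence $\Lambda=\Hyp$, and we may
take $R_j=\mathrm{id}$.

Fix $\eta\in\Lambda$ and an orbit $z_0,\dots,z_n=w_n$. Let it move with the parameter
$(1+x)\eta$, keeping $z_n$ fixed, and let a dot now denote the derivative at $x=0$. From
$z_j^2=1+2(z_{j+1}-1)/\eta_{j+1}$ we get
$$\dot z_j=\frac{1-z_j^2}{2z_j}+\frac{\dot z_{j+1}}{\eta_{j+1}z_j},\qquad\dot z_n=0 .$$
Since $\frac7{18}+\frac{\sqrt2}6<\frac23$, descending induction gives
$|\dot z_j|\le2/(3|z_j|)\le\sqrt2$. Put $b=|z_{j+1}|$. Then $|z_j|^2\ge(2-b)/3$, and
$b(2-b)\ge2/3$ because $\sqrt2/3\le b\le4/3$. Therefore
$$\Big|\frac{\dot z_{j+1}}{\eta_{j+1}z_j^2}\Big|\le\frac1{3b(2-b)}\le\frac12 .$$
Also $|z_j^2-1|\le7/9$ implies $\re z_j^{-2}\ge9/16$. It follows that
$$DS_n(\eta,z_0)\eta=\sum_{j<n}\re\Big(1+\frac{\dot z_j}{z_j}\Big)
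=\sum_{j<n}\re\Big(\frac12+\frac1{2z_j^2}+\frac{\dot z_{j+1}}{\eta_{j+1}z_j^2}\Big)
\ge\frac{9n}{32}.$$
By \eqref{second} we get $DP_n(\eta,t)\eta\le-9t/32$, and then \eqref{dt} yields
$$|Ds_n(\eta)\eta|\ge\frac{9\min I}{32\log A}.$$
Both slopes at $\eta$ are thus positive by \eqref{slopes}, and Theorem \ref{cone}
completes the proof.
\end{proof}

\begin{rem}\label{threshold}
Let $0<R<b<2+2\sqrt2$, so that $4+4/b>b$. The critical value of $f_{4+4/b}$ is $-1-2/b$,
which is a repelling fixed point of $f_{-b}$. Hence the Julia set of
$(4+4/b,-b,-b,\dots)$ contains a critical point, and $\Lambda\ne\Hyp$ for
$\Lambda_0=\{|\tau|>R\}$. Theorem \ref{main} still applies on $\Hyp$.
\end{rem}

\end{document}
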